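# A short proof that two-dimensional filtered deformations in characteristic $p$ are PI

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell proved that, over an algebraically closed field of positive characteristic, a filtered deformation of a finitely generated commutative domain of Krull dimension at most two satisfies a polynomial identity. We give a short proof that uses only Noether normalization and linear algebra. It rests on the fact that the largest power of $p$ dividing an integer has unbounded average. The proof works over any field of characteristic $p$, and a short supplement removes the domain hypothesis.

## 1. Introduction

A *filtration* of an algebra $R$ over a field $F$ is a chain of subspaces $V_0\subseteq V_1\subseteq\cdots$ with union $R$, such that $1\in V_0$ and $V_iV_j\subseteq V_{i+j}$. Put $V_n=0$ for $n<0$. The associated graded algebra is $B=\bigoplus_n B_n$, where $B_n=V_n/V_{n-1}$. We do not assume that the $V_n$ are finite-dimensional.

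**Theorem.** *Let $F$ be a field of characteristic $p>0$. Let $R$ be a filtered $F$-algebra whose associated graded algebra $B$ is commutative, finitely generated, and of Krull dimension at most two. Then $R$ satisfies a polynomial identity (is PI).*

### Previous results

Etingof [7, Question 1.1] asked whether every filtered deformation of a finitely generated commutative domain over an algebraically closed field of characteristic $p$ is PI. Positive answers are known:

- for iterated Hopf Ore extensions (Brown and Zhang [5]);
- in Krull dimension at most two (Bell [1, Theorem 1.1]);
- for deformations of polynomial rings in three variables (Bell and Li [3]).

To my knowledge, [1] contains the only previous proof in dimension two. It has three stages.

1. A Bertini-type argument, using separating transcendence bases and generic freeness, selects $x\in R$ with $B/\bar xB$ reduced.
2. A specially constructed sequence of exponents and a degree-minimal basis over $F(x)$ show that $x$ has a large centralizer in the quotient division ring.
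3. Vámos's theorem on tensor products of fields [12] and Bell's theorem on division algebras of dimension two [2] finish the proof.

The remaining cases are handled by theorems of Small and Warfield [10] and of Smith and Zhang [11].

Two hypotheses used in [1] are not repeated in its displayed theorem. The first is finite generation of $B$, which is stated just before that theorem. It cannot be dropped: every algebra, even a free one, has the filtration $V_0=F$, $V_1=R$, for which $B$ is commutative of Krull dimension zero. The second is that $B$ is a domain, which appears in the abstract and the proof of [1]. We do not need it.

### What is new

Sections 2–4 give a complete proof when $B$ is a domain, the case treated in [1]. We keep Bell's idea of applying rank–nullity to $\operatorname{ad}x$ with the help of $p$-th powers. The new step is to count the monomials $x^iy^j$ of an *arbitrary* homogeneous Noether normalization, over the ground field.

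This removes stage 1 and replaces stage 2 by one elementary sum. The count also controls the leading terms of the centralizer, so a direct rank estimate replaces stage 3. No noncommutative quotient ring is needed, and none of [2, 10, 11, 12] is used.

Section 5 removes the domain hypothesis, using the same count and textbook ring theory. Its growth argument, like that of Section 4, is in the spirit of [2, 4, 11].

## 2. Setup

If $a\in V_n\setminus V_{n-1}$, we write $\deg a=n$ and call the image $\bar a\in B_n$ the *symbol* of $a$. If $\bar a\bar b\ne0$, then $\bar a\bar b$ is the symbol of $ab$. Elements with linearly independent symbols are linearly independent. Since $B$ is finitely generated, $R$ is generated by $V_e$ for some $e\geq1$.

Let $a\in V_r$. As $B$ is commutative, $\operatorname{ad}a=[a,-]$ maps $V_n$ into $V_{n+r-1}$. Left and right multiplication by $a$ commute, so $\operatorname{ad}(a^q)=(\operatorname{ad}a)^q$ for every power $q$ of $p$. Hence

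$$[a^q,V_n]\subseteq V_{n+qr-q}.\tag{1}$$

Until the last paragraph of Section 5, we assume that $R$ is prime. This is automatic when $B$ is a domain, since $R$ is then a domain. The next two reductions enlarge $R$. They preserve the hypotheses of the theorem, the primeness of $R$, and the property that $B$ is a domain.

**We may assume $\dim_F V_0<\infty$.** The algebra $V_0=B_0$ is commutative and finitely generated. As observed in [1], if $a\in V_0$ and $q>e$, then (1) shows that $a^q$ is central in $R$. So $V_0$ is a finite module over the ring $Z$ of central elements of $R$ lying in $V_0$.

Nonzero elements of $Z$ are not zero divisors in the prime ring $R$. Thus $R$ embeds in $F'\otimes_ZR$, where $F'=\operatorname{Frac}Z$. This $F'$-algebra is filtered by the spaces $F'\otimes_ZV_n$. Its associated graded algebra is the localization $F'\otimes_ZB$, whose degree-zero part is finite-dimensional over $F'$. Replace $F$ by $F'$ and $R$ by $F'\otimes_Z R$.

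**We may assume $B$ has Krull dimension exactly two.** Otherwise adjoin a central variable $t$ of degree one, which replaces $B$ by $B[t]$, and repeat if necessary.

Now $B$ is a finite module over the subalgebra generated by its homogeneous generators of positive degree. Apply graded Noether normalization [6, Theorem 1.5.17] to that subalgebra. It gives algebraically independent homogeneous elements $\bar x,\bar y$ of positive degree such that $B$ is a finite $F[\bar x,\bar y]$-module. Replacing them by powers, we may assume that both have degree $d$. Lift them to $x,y\in V_d$.

Let $\bar b_1,\dots,\bar b_m$ be homogeneous generators of $B$ as an $F[\bar x,\bar y]$-module. The space $B_n$ is spanned by the products $\bar x^i\bar y^j\bar b_l$ of degree $n$. In such a product $j\le n$, and $j$ and $l$ determine $i$. Therefore

$$\dim_F B_n\le m(n+1),\qquad \dim_F V_n\le m(n+1)^2.\tag{2}$$

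## 3. The count

Let $C$ be the centralizer of $x$ in $R$, and let $\bar C_n$ be the image of $C\cap V_n$ in $B_n$.

**Lemma.** *The dimensions $\dim_F\bar C_n$ are unbounded.*

*Proof.* For $j\ge1$, let $\nu(j)$ be the largest power of $p$ dividing $j$. Applying (1) with $q=\nu(j)$ and $a=y^{j/q}$ gives

$$[x,x^iy^j]=x^i[x,y^j]\in V_{d(i+j)+d-\nu(j)}.\tag{3}$$

Let $N=p^k$. Let $W$ be the span of $V_{dN}$ and the monomials $x^iy^j$ with

$$1\le j\le N,\qquad N<i+j\le N+\nu(j)/d .$$

Then $W\subseteq V_{(d+1)N}$, and (3) shows that $\operatorname{ad}x$ maps $W$ into $V_{dN+d}$.

For each $j$ there are $\lfloor\nu(j)/d\rfloor$ such monomials. Their symbols are distinct monomials in $\bar x,\bar y$ of degree greater than $dN$, so they are linearly independent modulo $V_{dN}$. By rank–nullity and (2),

$$
\dim\bigl(C\cap V_{(d+1)N}\bigr)\ \ge\ \sum_{j=1}^N\Bigl\lfloor\frac{\nu(j)}d\Bigr\rfloor-\dim\bigl(V_{dN+d}/V_{dN}\bigr)\ \ge\ \frac1d\sum_{j=1}^N\nu(j)-O(N),
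$$

where the implied constant depends only on $d$ and $m$.

For each $r=0,\dots,k-1$, exactly $(1-1/p)N/p^r$ of the integers $1,\dots,N$ have $\nu(j)=p^r$. Hence $\sum_{j=1}^N\nu(j)\ge kN/2$, and so

$$\sum_{n\le (d+1)N}\dim\bar C_n=\dim\bigl(C\cap V_{(d+1)N}\bigr)\ge \frac{kN}{2d}-O(N).$$

If the $\dim\bar C_n$ were bounded, the left side would be $O(N)$. This is impossible as $k\to\infty$. ∎

## 4. Proof of the theorem when $B$ is a domain

**Step 1: some $z\in C$ has $\bar z$ transcendental over $F(\bar x)$.** By the lemma, there are $c_0,\dots,c_m\in C$ of equal degree whose symbols are linearly independent over $F$. Since $B$ is generated by $m$ elements over $F[\bar x,\bar y]$, these $m+1$ symbols satisfy a nontrivial linear relation over $F[\bar x,\bar y]$. Take a nontrivial homogeneous component of this relation and write it as

$$\sum_{j=0}^r g_j\,\bar x^{\,r-j}\,\bar y^{\,j}=0,\qquad g_j\in F\bar c_0+\dots+F\bar c_m .$$

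The $g_j$ are not all zero, because the $\bar c_i$ are independent over $F$. So $\bar y$ is algebraic over the subfield $F(\bar x,\bar c_0,\dots,\bar c_m)$ of $\operatorname{Frac}B$. Since $\bar y$ is transcendental over $F(\bar x)$, so is some $\bar c_i$. Put $z=c_i$.

**Step 2: $R$ embeds in a matrix ring over a field.** By Step 1, $A=F[x,z]$ is a commutative polynomial ring in two variables. Put $h=d+\deg z$.

Suppose $r_1,\dots,r_s\in R$ are right linearly independent over $A$, and choose $n_0$ with all $r_l\in V_{n_0}$. The $sn^2$ elements $r_lx^iz^j$ with $0\le i,j<n$ are linearly independent over $F$ and lie in $V_{n_0+hn}$. By (2),

$$sn^2\le m(n_0+hn+1)^2\quad\text{for all }n,$$

so $s\le mh^2$.

Thus $R\otimes_AL$ has finite dimension $t$ over the field $L=\operatorname{Frac}A$. It contains $R$, because $R$ is a domain and hence a torsion-free $A$-module. Left multiplication therefore embeds $R$ in $\operatorname{End}_L(R\otimes_AL)\cong M_t(L)$.

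The ring $M_t(L)$ has dimension $t^2$ over $L$, so it satisfies the standard identity of degree $t^2+1$. Hence so does $R$. ∎

## 5. Removing the domain hypothesis

Since $B$ is noetherian, $R$ is left and right noetherian [9, §1.6]. We use two further textbook facts.

* **Goldie's theorem** [9, Chapter 2]. A prime noetherian ring $R$ embeds in a simple artinian ring $Q$ in which its regular elements (non-zero-divisors) are units. Any finite subset of $Q$ is carried into $R$ by right multiplication by some regular element of $R$. Every nonzero ideal of $R$ contains a regular element.
* **Maximal subfields** [8, (15.8)]. If a maximal subfield of a division ring is finite-dimensional over the centre, then so is the division ring.

Let $R$ be prime, and keep the notation of Sections 2 and 3. Let $K=\operatorname{Frac}F[x]$ and consider the $(K,Q)$-bimodule

$$M=K\otimes_{F[x]}Q .$$

Each sub-bimodule of $M$ is spanned over $K$ by $1\otimes I$, where $I$ is its preimage in $Q$. This preimage is a right ideal, so $M$ has finite length. Below, $\operatorname{Hom}$ and $\operatorname{End}$ refer to bimodule maps.

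**Step 1: $\dim_K\operatorname{End}M=\infty$.** Let $T\subseteq B$ be the graded ideal of elements killed by a power of $\bar x$. It is a finite $F[\bar x,\bar y]$-module, so a single power of $\bar x$ kills it. It is therefore a finite $F[\bar y]$-module, and $\dim_FT_n$ is bounded.

By the lemma, for every $s$ there are $c_1,\dots,c_s\in C$ of equal degree whose symbols are linearly independent modulo $T$. The elements $\bar x^l\bar c_i$, for $l\geq 0$ and $1\le i\le s$, are then linearly independent over $F$. So the $c_i$ are independent over $F[x]$, and the $1\otimes c_i$ are independent over $K$. The endomorphisms $f\otimes w\mapsto f\otimes c_iw$ of $M$ send $1\otimes1$ to $1\otimes c_i$, so they too are independent over $K$.

**Step 2: a large field acts on a composition factor.** By left exactness of $\operatorname{Hom}$,

$$\dim_K\operatorname{End}M\le\sum_{S,S'}\dim_K\operatorname{Hom}(S,S'),$$

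where $S$ and $S'$ run over the factors of a composition series of $M$. By Schur's lemma, for some factor $S$ the division $K$-algebra $E=\operatorname{End}S$ is infinite-dimensional.

Let $L$ be a maximal subfield of $E$. It contains the centre of $E$, which contains $K$. If $[L:K]$ were finite, the fact on maximal subfields would make $\dim_KE$ finite. So $[L:K]=\infty$.

**Step 3: $R$ embeds in a matrix ring over $L$.** Lift each $\bar b_l$ to $b_l\in R$. By induction on $n$, we have $V_n\subseteq\sum_{j\le n}\sum_{l\le m}F[x]y^jb_l$. So the $K$-span $M_n$ of $1\otimes V_n$ has dimension at most $m(n+1)$.

Write $S=X/X'$ for sub-bimodules $X'\subset X$ of $M$, and let $S_n$ be the image of $X\cap M_n$ in $S$. Then

$$\dim_KS_n\le m(n+1),\qquad S_nV_k\subseteq S_{n+k}.$$

Let $V_e$ generate $R$, and put $s=me+1$. Choose $\lambda_1,\dots,\lambda_s\in L$ linearly independent over $K$, and choose $0\ne u\in S$. By Goldie's theorem, after multiplying $u$ on the right by a regular element of $R$, we may assume that all the $\lambda_iu$ lie in some $S_{n_0}$.

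Let $U_n$ be the $L$-span of $u(V_e)^n$. These spaces form an ascending chain and are finite-dimensional over $L$. Suppose the chain is strictly increasing. Then $u(V_e)^n$ contains $L$-independent elements $u_0,\dots,u_n$. The elements $\lambda_iu_j$ are $K$-independent and lie in $S_{n_0+en}$. Hence

$$(me+1)(n+1)\le m(n_0+en+1),$$

which is false for large $n$.

So $U_n=U_{n+1}$ for some $n$, and this $U_n$ is a right $R$-module. Its annihilator in $R$ kills $u$, so it contains no unit of $Q$. By Goldie's theorem the annihilator is zero. Thus $R$ acts faithfully and $L$-linearly on $U_n$. It embeds in a matrix ring over $L$ and is PI.

**Step 4: arbitrary $R$.** Finally, let $R$ be any algebra as in the theorem. Since $R$ is noetherian, there are prime ideals $P_1,\dots,P_r$, not necessarily distinct, with $P_1\cdots P_r=0$. With the image filtration, the associated graded algebra of $R/P_i$ is a quotient of $B$. By the prime case, $R/P_i$ satisfies a standard identity $f_i$. The product $f_1\cdots f_r$, taken in disjoint sets of variables, is then an identity of $R$. ∎
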